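# Entropy Divergence under Fractional Damping and the Limits of the Third Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy of a fractionally damped harmonic oscillator vanishes as $T^\alpha$. We treat anharmonic confinement without expanding in the friction or the anharmonicity. The quartic oscillator is proved to obey the third law if and only if its stiffness exceeds a critical value. For $\alpha<1/2$ we determine its entropy up to a bounded error, uniformly down to that value, where it diverges as $\frac{1-2\alpha}{4}k_B\ln(1/T)$. A lower bound valid for every confining polynomial also gives a logarithmic divergence in deep ring-shaped wells, for all $0<\alpha<1$.

## I. INTRODUCTION

The third law, in the form $S(T)\to0$ as $T\to0$, has been tested repeatedly for systems strongly coupled to a reservoir. It holds for the damped harmonic oscillator [1,2]. For fractional damping with exponent $\alpha$, Wang *et al.* found $S\propto T^\alpha$ [3]. A free particle with such damping violates the law [4], and harmonic confinement restores it [5].

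Less is known about nonlinear systems, which the bath can localize [6]. Numerical work on the two-level system gives a finite critical entropy at $\alpha=0.8$ [7]. The closest earlier result is due to Al-Ali and Vojta [8]. They solved a rotor with infinitely many components, which reduces to a self-consistent harmonic model. Its entropy diverges logarithmically in the localized phase, and also at the critical point when $\alpha<1/2$. They left open whether the divergence survives with finitely many components.

Here we prove that it does. For one coordinate in the potential $rx^2/2+\lambda x^4/4$, the third law holds exactly when $r$ exceeds a critical value $r_c$. For $\alpha<1/2$ and $r\ge r_c$, our main result is

$$S(T)=\frac12\ln\Big(1+\frac{T^\alpha}{r-r_c+T^{1/2}}\Big)+O(1).$$

With two or more coordinates we prove a divergence throughout the localized phase.

Section II introduces the model and the known inequalities we use. Section III derives the entropy, and Sec. IV summarizes and discusses the results.

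## II. FRACTIONAL DAMPING IN A CONFINING POTENTIAL

Set $\hbar=k_B=m=1$ and $\beta=1/T$. The fractional Langevin equation for $x\in\mathbb R^d$ is

$$\ddot x+\int_0^t\frac{\eta\,(t-t')^{-\alpha}}{\Gamma(1-\alpha)}\,\dot x(t')\,dt'=-\nabla V(x)+\zeta(t),\qquad0<\alpha<1.\tag{1}$$

Here $\zeta$ is the quantum noise of an oscillator bath, and $V$ is a polynomial with $V\ge c|x|^2-C$. The letters $c,C$ denote positive constants that may change between formulas.

As in [1–5,8], $F=-T\ln Z$ and $S=-\partial F/\partial T$, where $Z$ is the total partition function divided by that of the bath. It is an integral over paths on a ring of length $\beta$:

$$Z=\int\mathcal Dx\,\exp\Big[-\frac12\sum_nL(\nu_n)|\hat x_n|^2-\int_0^\beta V(x_t)\,dt\Big],\tag{2}$$

$$L(\nu)=\nu^2+\eta|\nu|^\alpha=\nu^2+\int_0^\infty\frac{\nu^2\,d\kappa_\omega}{\nu^2+\omega^2},\qquad\kappa_\omega=\frac{2\sin(\pi\alpha/2)}{\pi\alpha}\,\eta\,\omega^\alpha.\tag{3}$$

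Here $\nu_n=2\pi nT$ and $\hat x_n=\beta^{-1/2}\int e^{i\nu_nt}x_t\,dt$. The $\nu^2$ term stands for the Wiener loop measure. Rescaling the ring to unit length shows that $Z$ is smooth in $\beta$. We write $X=\int x_t\,dt$ and $\bar x=X/\beta$.

Deleting the oscillators below frequency $\mu$ replaces $L$ by $L_\mu$, the symbol of the operator

$$L_\mu f(t)=-f''(t)+\int_{\mathbb R}k_\mu(t-s)[f(t)-f(s)]\,ds.$$

Here $k_\mu=\int_\mu^\infty p_\omega\,d\kappa_\omega$ and $p_\omega(t)=\frac\omega2e^{-\omega|t|}$, so $k_0\propto|t|^{-1-\alpha}$. With $\hat p_\omega(\nu)=\omega^2/(\omega^2+\nu^2)$,

$$L_\mu+\kappa_\mu=L+q_\mu,\qquad q_\mu=\int_0^\mu\hat p_\omega\,d\kappa_\omega\ge0.\tag{4}$$

Time slicing turns (2) into a ferromagnet. At fixed $\beta$ it converges with all moments, so lattice inequalities carry over. Arguments below about couplings and signs are made on the sliced ring.

Mixtures of exponential couplings are reflection positive. Every oscillator bath, with symbol $\tilde L$ say, therefore obeys the infrared bound [9]

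$$\langle|\hat x_n|^2\rangle\le d/\tilde L(\nu_n),\qquad n\ne0,\tag{5}$$

for any $V$. We put $I=\int d\nu/(2\pi L(\nu))<\infty$.

Our main example is

$$V=\tfrac r2|x|^2+\tfrac\lambda4|x|^4,\qquad\lambda>0.\tag{6}$$

For $d=1$ we embed it in the family with symbols $L+q_\mu$ and partition functions $Z_\mu$. Let $G_\beta(t)=\langle x_0x_t\rangle$ and $\chi_\beta(r,\mu)=\int_0^\beta G_\beta$. We often drop the index $\beta$. A subscript $W$ denotes an added action $\frac12\int W(t)x_t^2\,dt$ with $W\ge0$, and $Z[W]$ is the corresponding partition function. We use the following facts for $d=1$.

(i) *Griffiths inequalities* [10]. Moments are nonnegative and increase with the couplings. They decrease with $r$, $\mu$ and $W$.

(ii) *Lebowitz and Gaussian inequalities* [10,11]. Moments are bounded by their Wick sums. For independent copies $x,x'$, put $\phi=(x+x')/\sqrt2$ and $\psi=(x-x')/\sqrt2$. Monomials in these fields satisfy

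$$0\le\langle\phi^A\psi^B\rangle\le\langle\phi^A\rangle\langle\psi^B\rangle.\tag{7}$$

(iii) *Tree bound* [12]. The fourth cumulant satisfies, also in the presence of $W$,

$$0\le-u_4(t_1,\dots,t_4)\le6\lambda\int\prod_{i=1}^4G(t_i-s)\,ds.\tag{8}$$

(iv) *GHS and Lee–Yang theorems* [10,11]. Under a force $h\ge0$, the mean $\langle\bar x\rangle_h$ is concave in $h$. Also $\langle e^{hX}\rangle=e^{ah^2}\prod_j(1+h^2/h_j^2)$, with $a\ge0$ and real $h_j$.

(v) *Random-walk representation* [12,13]. Let $Y$ be the Lévy process with generator $-L_\mu$. Let $\ell_\tau$ be its local time on the ring, so that $\int\ell_\tau=\tau$. Define

$$z_W(\ell)=\frac{Z[W+2\lambda\ell]}{Z[W]}\,e^{-\int[(r+\kappa_\mu+W)\ell+\lambda\ell^2]}\le e^{-r\tau}\tag{9}$$

and $\mathbb W[\,\cdot\,]=\int_0^\beta ds\int_0^\infty d\tau\,\mathsf E_s[z_0(\ell_\tau)\,\cdot\,]$. Then

$$G_W(s,t)=\int_0^\infty\!d\tau\,\mathsf E_s[z_W(\ell_\tau)\,\delta(Y_\tau-t)],\qquad\langle X^4\rangle=3\,\mathbb W\big[\langle X^2\rangle_{2\lambda\ell}\big].\tag{10}$$

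Since $z_0(\ell+\ell')=z_0(\ell)z_{2\lambda\ell}(\ell')$ and $G_W\le G$, a walk can be split into pieces and summed from the last piece backwards. Each unrestricted piece contributes at most $G$.

## III. ENTROPY AND THE LIMITS OF THE THIRD LAW

### A. From the free energy to the entropy

An estimate of $F$ cannot simply be differentiated. We gain control of the derivative by comparison with a discrete bath.

Start from any bath $L_\mu$ and any $V$, and fix $w>0$. For $j=0,1,\dots$, merge the oscillators with $jw\le\omega^2<(j+1)w$ into one of the same total weight. Take its squared frequency $\omega_j^2$ to be the mean of $\omega^2$, so that $\omega_j^2\ge c(j+1)w$. Primes on $L$, $Z$ and $E$ refer to this bath.

Averages over a cell satisfy

$$\overline{\Big(\frac{\nu^2+\omega_j^2}{\nu^2+\omega^2}\Big)}=1+\overline{\Big(\frac{(\omega^2-\omega_j^2)^2}{(\nu^2+\omega^2)(\nu^2+\omega_j^2)}\Big)}.$$

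Hence $1\le L_\mu/L_\mu'\le1+\min(w^2\nu^{-4},\eta|\nu|^{\alpha-2})$. Interpolating linearly between the two baths and using (5) gives

$$0\le\ln Z'-\ln Z\le\frac d2\sum_{n\ne0}\ln\frac{L_\mu(\nu_n)}{L'_\mu(\nu_n)}\le\min\{Cw^2\beta^4,\ \beta\,\varepsilon(w)\},\tag{11}$$

where $\varepsilon(w)\to0$ as $w\to0$.

The quantity $\Xi=Z'\prod_j(1-e^{-\beta\omega_j})^{-1}$ is a limit of traces $\operatorname{Tr}e^{-\beta H}$ of finite systems. So $\ln\Xi$ is convex in $\beta$, and $\beta^{-1}\ln\Xi$ decreases to a limit $-E'$. This limit is finite, by the same interpolation with the undamped particle.

By (11), $E=\lim_{T\to0}F$ exists and $E\ge E'$. Define the mean entropy

$$g(\beta)=\ln Z+\beta E=\frac1T\int_0^TS(T')\,dT',\qquad\text{so that}\quad S=g-\beta\,\partial_\beta g.$$

For $w=T^2$ the product in $\Xi$ is bounded. Since $\Xi\ge e^{-\beta E'}$, we obtain

$$g\ge-C,\tag{12}$$

with $C$ depending only on $\alpha$ and $d$.

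Convexity of $\ln\Xi$ also gives

$$\partial_\beta^2\ln Z'\ge-\sum_j\frac{\omega_j^2}{4\sinh^2(\beta\omega_j/2)}\ge-\frac C{w\beta^4}.$$

For $0<\delta\le1/2$, choose $w\beta^2=\delta^{2/3}$. With (11),

$$g(\beta+\delta\beta)+g(\beta-\delta\beta)-2g(\beta)\ge-C\delta^{4/3}.$$

This compares the difference quotient of $g$ over a step with that over half the step. Summing over successive halvings gives

$$g(\beta')\ge g(\beta)+(\beta'-\beta)\,\partial_\beta g(\beta)-C|\beta'/\beta-1|^{4/3},\qquad\beta/2\le\beta'\le2\beta.\tag{13}$$

Applied at both ends of $[\beta,2\beta]$, this gives $(\partial_\beta g)(\beta)\le(\partial_\beta g)(2\beta)+C/\beta$. Because $g=o(\beta)$, it also gives $\limsup\partial_\beta g\le0$. Iteration then yields $\beta\,\partial_\beta g\le C$. Together with the case $\beta'=\beta/2$,

$$g(\beta)-C\le S(T)\le2g(\beta/2)-g(\beta)+C.\tag{14}$$

Finally, take $\beta'=(1\pm\delta)\beta$ in (13), and let $\beta\to\infty$ and then $\delta\to0$. This shows that $g\to0$ implies $S\to0$. The converse is immediate, so **the third law is equivalent to $g\to0$.**

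### B. A lower bound for every potential

Let $E(h)$ be the ground energy for the potential $V-h\cdot x$. It is concave in $h$. Where it is differentiable, define the mean position and its energy cost by

$$b(h)=-\nabla E(h),\qquad\mathcal E(h)=E(h)+h\cdot b(h)-E.$$

At such $h$, Chernoff's bound gives $\bar x\to b(h)$ in mean square as $\beta\to\infty$.

We isolate the zero mode, as in centroid and finite-size scaling methods [14]. Let $Z_{\mu,a}$ and $E_{\mu,a}$ belong to the bath $L_\mu$ and the potential $V+\frac12\kappa_\mu|x-a|^2$. Physically, the slow oscillators are frozen at $a$. By (4), this action exceeds that of (2) by

$$\frac12\sum_{n\ne0}q_\mu(\nu_n)|\hat x_n|^2+\frac12\kappa_\mu\beta\,|\bar x-a|^2.$$

Integrating over $a$ and using (12) gives

$$Z\ge\Big(\frac{\kappa_\mu\beta}{2\pi}\Big)^{d/2}\int Z_{\mu,a}\,da\ge c\,(\kappa_\mu\beta)^{d/2}\int e^{-\beta E_{\mu,a}}\,da.\tag{15}$$

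To bound $E_{\mu,a}$, apply Jensen's inequality in the original measure with force $h$, and let the ring length tend to infinity. By (5), the nonzero modes cost at most

$$\frac d2\int\frac{d\nu}{2\pi}\,\frac{q_\mu(\nu)}{\eta|\nu|^\alpha}=\frac d{2\pi}\,\mu\tan\frac{\pi\alpha}2$$

per unit length. Therefore

$$E_{\mu,a}\le E+\mathcal E(h)+\tfrac12\kappa_\mu|a-b(h)|^2+C\mu.\tag{16}$$

Now take $\mu=T$ and $\xi=(T^{1-\alpha}/\eta)^{1/2}$, so that $\kappa_\mu\beta$ is a constant times $\xi^{-2}$. Let $N(T)$ be the largest number of points $b(h)$ with $\mathcal E(h)\le T$ and mutual distances at least $\xi$. The ball of radius $\xi/2$ around each point contributes at least $ce^{-\beta E}$ to (15). With (14), this proves the following.

**Theorem 1.** *For every confining polynomial and every $T>0$,*

$$\min\{g(\beta),S(T)\}\ge\ln N(T)-C(\alpha,d).\tag{17}$$

For the potential (6), $E(h)=E-m_*|h|+o(|h|)$ with $m_*\ge0$. We call the particle *localized* if $m_*>0$.

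Integration by parts along constant paths gives $\beta\langle\nabla^2V\rangle=\langle|\int\nabla V\,dt|^2\rangle\ge0$. Since $\nabla^2V=rd+(d+2)\lambda|x|^2$, the bound (5) yields

$$\langle|\bar x|^2\rangle\ge\langle|x_0|^2\rangle-Id\ge d\Big(\frac{-r}{(d+2)\lambda}-I\Big).\tag{18}$$

If the right side is positive, $E(h)$ cannot be differentiable at $0$, so $m_*>0$.

When $m_*>0$, rotating a small force moves $b(h)$ over a sphere of radius at least $m_*$. The cost $\mathcal E\le|h||b|$ can be made arbitrarily small. Hence $N(T)\ge c(m_*/\xi)^{d-1}$.

**Theorem 2.** *Let $d\ge2$ and $0<\alpha<1$. In the localized phase of (6), which includes all $r<-(d+2)\lambda I$,*

$$S(T)\ge(d-1)\frac{1-\alpha}2\ln\frac1T-C.\tag{19}$$

Theorem 1 used only (5) and the existence of a Hamiltonian. Thus (19) also holds for the localized rigid rotor $|x|=1$, at every temperature where $F$ is differentiable. By the first inequality of (18), that rotor is localized when $Id<1$, which holds at strong friction.

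### C. The exact range of the third law

From now on $d=1$, $V$ is given by (6), and constants may depend on $\alpha,\eta,\lambda$.

**Doubling the ring.** Let $D(\beta)=2\ln Z_\mu(\beta)-\ln Z_\mu(2\beta)$. We claim that

$$D\ge0,\qquad G_\beta(t)\le G_{2\beta}(t)+G_{2\beta}(t+\beta).\tag{20}$$

Lattice analogues appear in [15,16]. We use the duplication method of Ellis and Monroe [17].

On the ring of length $2\beta$, put $\phi_t,\psi_t=(x_t\pm x_{t+\beta})/\sqrt2$ for $0\le t<\beta$. The quartic term becomes $\frac\lambda8(\phi^4+6\phi^2\psi^2+\psi^4)$. Let $K_e\ge0$ and $K_o\ge0$ be the couplings within and between the two halves. Then $\phi$ has couplings $K_e+K_o$, and $\psi$ has $K_e-K_o$.

Two independent rings of length $\beta$ give fields $\phi',\psi'$ with the same action, except that $\psi'$ has $K_e+K_o$. Expanding in the $\psi$ couplings at fixed $\phi$ proves $D\ge0$. This also holds with a force, which acts only on $\phi$.

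In the product of the two measures, set $A_\pm=(\phi\pm\phi')/\sqrt2$ and $B_\pm=(\psi'\pm\psi)/\sqrt2$. All pair couplings are now nonnegative. The single-site weight is a function even in each variable, times $\exp(\frac32\lambda A_+A_-B_+B_-)$. Expansion shows that all moments are nonnegative. Since

$$\phi_0\phi_t-\phi'_0\phi'_t=A_+(0)A_-(t)+A_-(0)A_+(t),$$

the second inequality in (20) follows. In particular, $\chi_\beta\le\chi_{2\beta}$.

Let $g_\mu$ and $E_\mu$ belong to $Z_\mu$. Telescoping gives

$$g_\mu(\beta)=\sum_{j\ge0}2^{-j-1}D(2^j\beta)\ge0.\tag{21}$$

By (20), $-\partial_rD=\beta[G_\beta(0)-G_{2\beta}(0)]\le\beta G_{2\beta}(\beta)$. As $r\to\infty$, the nonnegative bath and quartic actions have vanishing mean in the undamped harmonic measure. Jensen's inequality then gives $D\to0$, so

$$D(\beta)\le\int_r^\infty\beta\,G_{2\beta}(\beta)\,dr'.\tag{22}$$

Reflection positivity gives $G_{2\beta}(\beta)^2\le G_{2\beta}(t)G_{2\beta}(2\beta-t)=G_{2\beta}(t)^2$. The integrand in (22) is therefore at most $\int_{\beta/2}^{3\beta/2}G_{2\beta}\le\chi_{2\beta}$.

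**The critical stiffness.** Let $\chi_\infty(r)=\sup_\beta\chi_\beta(r,0)$. By doubling, this equals the upper limit as $\beta\to\infty$. By (9), $\chi_\infty\le1/r$ for $r>0$. By (18), $\chi_\infty=\infty$ for $r<-3\lambda I$.

Facts (i) and (iii) give $0\le\partial_r\chi_\beta^{-1}\le1$. Thus $1/\chi_\infty$ is continuous and nondecreasing. Its largest zero defines $r_c\in[-3\lambda I,0]$, and $\chi_\infty\ge1/(r-r_c)$ for $r>r_c$.

**Long walks.** For $R\ge1$, regard $Y$ as a process on $\mathbb R$ and define

$$o(\sigma,\sigma')=\min\Big\{1,\ R^{-1}\sup_{\sigma\le u\le\sigma'}|Y_u-Y_\sigma|\Big\}.$$

This is subadditive under concatenation. Cut the walk at times $\theta,\theta+1,\dots$ and average over $\theta\in[0,1]$. Then

$$o(0,\tau)\le o(0,1\wedge\tau)+\int_0^\tau o\big(\sigma,(\sigma+1)\wedge\tau\big)\,d\sigma.$$

A piece of duration at most one has

$$\mathsf E\,o\le C/R+\int k_0(t)\min(1,|t|/R)\,dt\le CR^{-\alpha}.$$

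Its weight is at most $e^{|r_c|}$ when $r\ge r_c$. The pieces before and after it each sum to at most $\chi$, or are absent. Hence

$$\int_0^\infty d\tau\,\mathsf E_0\big[z_0(\ell_\tau);\ \sup_{u\le\tau}|Y_u|\ge R\big]\le C(1+\chi)^2R^{-\alpha}.\tag{23}$$

For $r\ge1$ the right side can be replaced by $Cr^{-2}R^{-\alpha}$. This follows from (9), because the exit probability is at most $C\tau R^{-\alpha}$.

Suppose $r>r_c$. With $R=\beta/2$, these estimates bound the integrand of (22). Equation (21) gives $0\le g\le C(r)T^\alpha$, and so $S\to0$.

Next apply (23) with $\mu=0$ and $R=\beta/4$, on a ring of length $\Lambda\ge\beta$. Impose $x=0$ outside $(-R,R)$. This lowers $\langle x_t^2\rangle_W$ for every $W$, and so raises the weights (9) of the walks that stay inside. The restricted model has weaker couplings than the ring of length $\beta$. Therefore

$$\chi_\Lambda\le\chi_\beta+C(1+\chi_\Lambda)^2\beta^{-\alpha}.$$

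Use this at the stiffness where $\chi_\infty=\epsilon\beta^\alpha$, with $\epsilon$ small and fixed. Monotonicity in $r$ gives $\chi_\beta(r,0)\ge c\beta^\alpha$ for all $r\le r_c$ and large $\beta$.

**Restoring the slow oscillators.** We differentiate in the cutoff, an idea used for long-range percolation in [18]. Regard $\kappa=\kappa_\mu$ as the variable, and let $p_\mu^\beta$ be the periodization of $p_\mu$. From (4) and (8),

$$\partial_\kappa\chi^{-1}=1-\Delta,\qquad0\le\Delta=\frac1{2\beta\chi^2}\int p^\beta_\mu(t_1-t_2)\,|u_4|\,d^4t\le3\lambda\int_{\mathbb R}p_\mu\,(G*G).\tag{24}$$

We also have the identity

$$g=g_\mu-\beta(E_\mu-E)+\frac12\int_0^\mu d\kappa_\omega\Big[\chi_\beta(r,\omega)+\sum_{n\ne0}\hat p_\omega(\nu_n)\langle|\hat x_n|^2\rangle_\omega\Big].\tag{25}$$

Suppose $r\le r_c$ and $m_*=0$. Then (16) at $h=a=0$ gives $E_\mu-E\le C\mu$. Equations (21), (24) and (25) imply

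$$g\ge\tfrac12\ln\big[1+\kappa_\mu\chi_\beta(r,0)\big]-C\beta\mu.$$

For $\mu=\epsilon T$ this is at least $\frac12\ln(1+c\epsilon^\alpha)-C\epsilon$, which is positive for small $\epsilon$.

Suppose instead that $m_*>0$. Apply (21) with force $\theta T$ to get $e^g\langle\cosh\theta\bar x\rangle\ge e^{\theta m_*}$. Chernoff's bound gives $\limsup\langle\cosh\theta\bar x\rangle\le\cosh\theta m_*$. Letting $\theta\to\infty$ yields $\liminf g\ge\ln2$. All cases are now covered.

**Theorem 3.** *For $d=1$, $0<\alpha<1$ and all $\eta,\lambda>0$, the entropy tends to zero if and only if $r>r_c$. For $r\le r_c$, the mean entropy $g$ stays bounded away from zero as $T\to0$.*

### D. The entropy near the critical point

Let $\alpha<1/2$. For $\mu\le T$ and $n\ne0$ we have $L_\mu(\nu_n)\ge L(\nu_n)-\kappa_T\ge cL(\nu_n)$. Parseval's identity and (5) give

$$\int_{\mathbb R}p_\omega\,(G*G)\le\chi^2/\beta+C\omega^{1-2\alpha}.\tag{26}$$

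We first need lower bounds on $-\partial_r\chi$ and $|u_4|$. Lattice versions are known [16,19], and the dilution step below is adapted from [19]. Their constants depend on the total coupling, which diverges in continuous time, so we give a direct proof.

Work in the range

$$r_c\le r\le1,\qquad\mu\le T\le T_0,\qquad\chi^2\le\beta/(12\lambda).\tag{27}$$

Here $G(0)$ and $\int G^2$ are bounded, by (5). By (26) we can fix $\omega$ so that $p=p_\omega$ satisfies $3\lambda\int p\,(G*G)\le1/2$. Take $T_0\le\omega/2$, so that $k_\mu\ge cp$. Put $\tilde G=G+p*G$.

**Response to a local stiffness.** Fix a point $v$ and a continuous $W$ with $0\le W\le1$. Let a semicolon denote covariance, and put $\Phi=\int\phi$ and $\Psi=\int\psi$, with $\phi,\psi$ as in (ii). Define

$$f(u)=\frac{\langle X^2;x_ux_v\rangle_W}{2\chi^2}=\frac{\langle\Phi\Psi\phi_u\psi_v\rangle_W}{\chi^2}.$$

By (7), $0\le f\le1$. Integrating $u_4\le0$ along $\theta W$, $0\le\theta\le1$, gives $\langle Xx_u\rangle_W\ge\chi[1-(G*W)(u)]$. Then (8) yields

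$$f(u)\ge1-(G*W)(u)-(G*W)(v)-3\lambda(G*G)(u-v).$$

Consequently,

$$(p*f)(v)\ge\tfrac12-(\tilde G*W)(v).\tag{28}$$

We convert this average into a pointwise bound. Gaussian integration by parts in $\phi_u$ gives

$$\chi^2(L_\mu+r+\kappa_\mu+W)f(u)=\langle\Psi\psi_v\rangle_W-\tfrac\lambda2\langle\Phi\Psi\phi_u\psi_vQ\rangle_W,\qquad Q=\phi_u^2+3\psi_u^2.$$

The right side is continuous, so $f$ is twice continuously differentiable.

Given $|\phi|$ and $|\psi|$, the signs form two independent Ising ferromagnets. The conditional mean of $\Phi\Psi\phi_u\psi_v$ is therefore nonnegative. By Cauchy–Schwarz and (ii),

$$\langle\Phi\Psi\phi_u\psi_vQ\rangle_W^2\le\chi^2f(u)\,\langle\Phi\Psi\phi_u\psi_vQ^2\rangle_W\le C\chi^4f(u).$$

Thus $-L_\mu f\le C\sqrt f$.

Take a fixed smooth bump $0\le\vartheta\le1$, supported in $[-1,1]$, with $\vartheta(0)=1$. The function $f_1=f-2f(v)\vartheta(\cdot-v)$ has a nonpositive global minimum at some $u_*$ with $|u_*-v|\le1$. There $f(u_*)\le2f(v)$ and $f_1''(u_*)\ge0$. Hence

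$$C\sqrt{f(v)}\ge-L_\mu f_1(u_*)\ge\int k_\mu(u_*-u)[f_1(u)-f_1(u_*)]\,du\ge c\,[(p*f)(v)-2f(v)].$$

Combining this with (28) and $(\frac12-y)_+^2\ge\frac14-y$ gives

$$\tfrac12\langle X^2;x_v^2\rangle_W\ge c\chi^2\big[\tfrac14-(\tilde G*W)(v)\big].\tag{29}$$

For $W=0$ this says $-\partial_r\chi\ge c\chi^2$. On any interval $[r',1]$ with $r'>r_c$, all sufficiently long rings with $\mu=0$ satisfy (27). Integrate, let $r'\downarrow r_c$, and use $\chi_\infty\le1/r$ for $r\ge1$. The result is

$$\chi_\infty(r)\le C/(r-r_c),\qquad r>r_c.\tag{30}$$

**The fourth cumulant.** Integrating (29) along $\theta W$ gives

$$\langle X^2\rangle-\langle X^2\rangle_W\ge c\chi^2\int W\big(\tfrac14-\tilde G*W\big).$$

In (10), dilute $2\lambda\ell$ to $W=\min(\epsilon\ell,1)$, with $\epsilon\le2\lambda$. Then $\epsilon\ell-\epsilon^2\ell^2\le W\le\epsilon\ell$.

By (9) and (i), $\partial_r\ln z_0\ge-\tau$. Hence $\mathbb W[\tau]\ge-\beta\,\partial_r\chi\ge c\beta\chi^2$. Splitting the walk into three pieces gives $\mathbb W[\ell(u)\ell(v)]\le2\chi^2G(u-v)$. Therefore

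$$3\langle X^2\rangle^2-\langle X^4\rangle\ge\beta\chi^4\Big[c\epsilon-C\epsilon^2\Big(G(0)+\int G\tilde G\Big)\Big]\ge c\beta\chi^4$$

for a small fixed $\epsilon$. Since $p_\mu^\beta\ge c/\beta$ for $\mu\le T$, we conclude that in the range (27)

$$\Delta\ge c\chi^2/\beta.\tag{31}$$

**The susceptibility.** For $r>r_c$, integrate (24) on rings of length $2^j\beta$. Bound $G$ by its value at $\mu=0$ and use (26). The term $\chi_\infty^2/(2^j\beta)$ vanishes as $j\to\infty$. By doubling, and by continuity at $r_c$,

$$\chi_\beta(r,\mu)^{-1}\ge\kappa_\mu\,(1-C\mu^{1-2\alpha})\qquad\text{for all }\beta\text{ and all }r\ge r_c.\tag{32}$$

At $r=r_c$, the function $y(\kappa)=\chi_\beta^{-1}-\kappa$ has derivative $-\Delta\le0$. Put $\kappa_*=(48\lambda T)^{1/2}$. Because $\alpha<1/2$, we have $2\kappa_*\le\kappa_T$ for small $T$. On $[\kappa_*,2\kappa_*]$, (32) gives $\chi\le2/\kappa_*$, so (27) holds there.

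If $y(0)\le\kappa_*$, then $\chi\ge1/(3\kappa_*)$ on that interval. Equations (31) and (32) then give

$$y(0)\ge y(2\kappa_*)+c\kappa_*\ge\kappa_*\,(c-CT^{1-2\alpha}).$$

So $\chi_\beta(r_c,0)\le CT^{-1/2}$ at low temperature, and this is immediate if $y(0)>\kappa_*$.

Write $M=r-r_c+T^{1/2}$. Collecting the estimates, for $r\ge r_c$ and $\mu\le T$ small,

$$\chi_\beta(r,\mu)\le\min\Big\{\frac CM,\ \frac{1+C\mu^{1-2\alpha}}{\kappa_\mu}\Big\}.\tag{33}$$

**Upper bound.** Use (25) with $\mu=T$, noting that $E_\mu\ge E$.

- By (5), the nonzero modes contribute at most $C\kappa_T\beta^\alpha\sum_{n\ge1}n^{-2}\le C$.
- By (33), the zero mode contributes at most $\frac12\ln(1+T^\alpha/M)+C$.
- For every ring length $\Lambda\ge\beta$, equations (22), (23), (30) and (32) give $D(\Lambda)\le C\int_0^\infty\min(\beta^\alpha,y^{-2}\beta^{-\alpha})\,dy\le C$. Thus $g_\mu\le C$ by (21).

Altogether,

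$$g\le\tfrac12\ln(1+T^\alpha/M)+C.\tag{34}$$

**Lower bound.** Equation (21) with a force, together with (iv), gives $g\ge\beta m_*h-\frac12\beta\chi_\beta h^2$. Optimizing in $h$ and using (33) gives $g\ge cm_*^2\beta^{1/2}$. By (34), $m_*=0$ for all $r\ge r_c$. By (iv), $b(h)$ is then continuous on $[0,\infty)$, with $b(0)=0$.

The product formula in (iv), the inequality $1/(1+y)\ge1-y$, and (8) give $\langle\bar x\rangle_h\ge\chi_\beta h-\lambda\chi_\beta^4h^3$. For $h>0$, choose $r'\ge r$ with

$$\chi_\infty(r')=\min\{\chi_\infty(r),\ (2\lambda h^2)^{-1/3}\}.$$

Monotonicity in the stiffness gives $b(h)\ge\frac12\chi_\infty(r')h$. Since $\chi_\infty(r)\ge1/(r-r_c)$, we get $h\le2(r-r_c)b+16\lambda b^3$. So $b(h)$ takes every positive value, and

$$\mathcal E\le hb\le2(r-r_c)b^2+16\lambda b^4.$$

Every $b$ in $[0,c\sqrt{T/M}]$ therefore costs at most $T$. Hence $N(T)\ge\max\{1,c\sqrt{T^\alpha/M}\}$, and Theorem 1 gives the lower bound matching (34). The right side of (34) changes by a bounded amount when $T$ doubles, so (14) transfers both bounds to $S$.

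**Theorem 4.** *Let $d=1$, $0<\alpha<1/2$ and $\eta,\lambda>0$. There are $C,T_0>0$ such that, for all $r\ge r_c$ and $T\le T_0$,*

$$\Big|S(T)-\frac12\ln\Big(1+\frac{T^\alpha}{r-r_c+T^{1/2}}\Big)\Big|\le C.\tag{35}$$

*In particular, at $r=r_c$,*

$$S(T)=\frac{1-2\alpha}4\ln\frac1T+O(1).\tag{36}$$

Table I compares these results with earlier ones.

**Table I.** Low-temperature entropy under fractional damping.

| System | $S(T)$ as $T\to0$ | Source |
|---|---|---|
| Harmonic oscillator | $\propto T^\alpha$ | [3] |
| Unconfined particle | $\sim\frac{1-\alpha}2\ln(1/T)$ | [4,5] |
| Infinite-component rotor, localized, or critical with $\alpha<1/2$ | $\propto\ln(1/T)$ | [8] |
| Ring-shaped well, localized, finite $d\ge2$ | $\ge(d-1)\frac{1-\alpha}2\ln(1/T)-C$ | Theorem 2 |
| Quartic oscillator, $d=1$ | $\to0$ exactly when $r>r_c$ | Theorem 3 |
| Quartic oscillator, $d=1$, $r=r_c$, $\alpha<1/2$ | $\frac{1-2\alpha}4\ln(1/T)+O(1)$ | Theorem 4 |

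## IV. SUMMARY AND DISCUSSION

Confinement does not guarantee the third law under fractional damping. We have found the exact range in which the quartic oscillator obeys it. For $\alpha<1/2$, we have also found the exact coefficient of the divergence at the edge of that range. The divergences seen in [8] thus occur already with one coordinate at criticality, and with two in the localized phase.

The coefficient has a simple interpretation. The bath distinguishes mean positions separated by $\xi\propto T^{(1-\alpha)/2}$. At the critical point, thermal energy allows mean positions in a range of order $T^{1/4}$. The number of distinguishable positions therefore grows as $T^{-(1-2\alpha)/4}$ on cooling.

Equation (36) forces the specific heat to be negative at arbitrarily low temperatures. This does not signal an instability, because $S$ is the entropy added to an infinite reservoir [5,8].

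Several questions remain. For $\alpha\ge1/2$ we have shown that the critical entropy does not tend to zero, but we have not determined it. We have not proved an upper bound matching (19), or treated the critical point for $d\ge2$. The bounded term in (35) is also undetermined.
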